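\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\rL}{\mathbf L}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dK}{\mathbb K}
\newcommand{\dP}{\mathbb P}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\res}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Definable wellorderings under Martin's axiom\\ with an arbitrary continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
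\maketitle

\begin{abstract}
For every regular $\kappa\ge\aleph_2$ we define a generic extension of $\rL$ in which Martin's axiom holds, $2^{\aleph_0}=\kappa$, the reals have a lightface $\Delta^1_3$ wellordering, and $\Sigma^1_n$ uniformization holds for all $n\ge2$. This completes the solution of a problem of Harrington, for which the earlier models had $2^{\aleph_0}\le\aleph_3$. Reals are coded by Suslin trees attached to the branches of a single Kurepa tree. The method works over any model of GCH. For $\kappa>\aleph_{\omega_1}$ it gives Martin's axiom and a lightface $\Delta^2_1$ wellordering, compatibly with large cardinals.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The letters of Baire, Borel, Hadamard and Lebesgue \cite{cinq} drew a line between knowing that a set is non-empty and being able to name one of its elements. Lebesgue doubted that an element can be named whenever the set itself has been named. For projective sets this problem of \emph{effective choice} is independent of $\ZFC$, and the work on it runs in two directions. How badly can effective choice fail? And how far from the constructible universe can it still hold?

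In the first direction, Kanovei and Lyubetsky showed that it can fail for a single class of the relation $\Eo$ of eventual equality on $2^\omega$. They found a model with a lightface $\Pi^1_2$ class containing no ordinal definable real \cite{kl1}. In \cite{kl2} they made such a class appear at any prescribed level $\Pi^1_n$, $n\ge3$, while all countable $\Sigma^1_n$ sets remain constructible.

In the second direction, the strongest forms of effective choice are a lightface projective wellordering of the reals and the uniformization of projective sets without loss of complexity. Both hold in $\rL$ \cite{add}. Harrington \cite{har} proved that a $\Delta^1_3$ wellordering is compatible with an arbitrarily large continuum $\cc$. In the presence of Martin's axiom $\MA$ he obtained a boldface $\Delta^1_3$ wellordering with $\cc=\aleph_2$, and he asked about larger values. Friedman \cite{fri} removed the parameter for $\cc=\aleph_2$; see also \cite{cf}.

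Fischer, Friedman and Zdomskyy \cite{ffz} answered Harrington's question by a model of $\MA+\cc=\aleph_3$ with a lightface $\Delta^1_3$ wellordering. Recently Hoffelner \cite{hof} added $\Sigma^1_n$ uniformization for all $n\ge2$, again with $\cc=\aleph_3$. We know of no earlier model of $\MA$ with a projective wellordering and $\cc>\aleph_3$. Our main theorem removes the bound.

\begin{theorem}\label{T1}
Let $\kappa\ge\aleph_2$ be a regular cardinal in $\rL$. There is a cofinality preserving generic extension of $\rL$ in which:
\begin{enumerate}
\item $\MA$ holds and $\cc=\kappa$;
\item the reals have a lightface $\Delta^1_3$ wellordering of order type $\kappa$;
\item for every $n\ge2$, each lightface $\Sigma^1_n$ set of pairs of reals is uniformized by a lightface $\Sigma^1_n$ set, and likewise with real parameters.
\end{enumerate}
\end{theorem}

Neither the range of $\kappa$ nor the complexity can be improved. Indeed $\MA$ implies that $\cc$ is regular, and $\MA+\neg\mathrm{CH}$ implies that all $\Sigma^1_2$ sets are measurable \cite{ms}.

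Large cardinals exclude projective wellorderings, and then the first level to consider is $\Delta^2_1$. Following work of Woodin and Solovay, Abraham and Shelah forced $\MA$ together with a $\Delta^2_1$ wellordering by small forcing, first with $\cc$ equal to an inaccessible cardinal of the ground model \cite{as1}, and then with $\cc=\aleph_2$ \cite{as2}. Our construction applies here as well.

\begin{theorem}\label{T2}
Assume GCH and let $\kappa\ge\aleph_2$ be regular. There is a cofinality preserving forcing of cardinality $\kappa$ which forces $\MA$, $\cc=\kappa$, and the following:
\begin{enumerate}
\item the reals have a wellordering which is $\Sigma_1$ over $H(\omega_2)$ with a parameter;
\item if $\kappa>\aleph_{\omega_1}$, then this wellordering is lightface $\Delta^2_1$.
\end{enumerate}
\end{theorem}

Being of size $\kappa$, the forcing preserves the measurable, Woodin and supercompact cardinals above $\kappa$. We do not obtain (ii) for $\kappa<\aleph_{\omega_1}$.

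\section{Connections to Vitali classes}

The model of Theorem~\ref{T1} is at the opposite extreme from those of \cite{kl1,kl2}. There one definable $\Eo$ class has no definable element. Here an element is chosen in all classes at once, by one definition.

\begin{corollary}
In the model of Theorem~\ref{T1}:
\begin{enumerate}
\item for $n\ge2$, every non-empty lightface $\Sigma^1_n$ set contains a $\Delta^1_n$ real;
\item both $\Eo$ and the Vitali relation have lightface $\Delta^1_3$ transversals;
\item every set of fewer than $\cc$ reals is boldface $\Delta^1_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By uniformization the set includes a $\Sigma^1_n$ singleton.

(ii) Let $\prec$ be the wellordering, transferred to the real line by a $\Delta^1_1$ injection. The set of all $x$ such that $x\prec x+q$ for every rational $q\ne0$ is a $\Delta^1_3$ Vitali set. The case of $\Eo$ is the same.

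(iii) Such a set lies in a proper initial segment of $\prec$. By Lemma~\ref{ad} below, it is the intersection of this segment with a Borel set.
\end{proof}

\section{Structure of the proof}

A $\Sigma^1_3$ definition of a wellordering needs witnesses that cannot be forged. Martin's axiom works against this, since under $\MA+\neg\mathrm{CH}$ any $\Sigma^1_3$ statement which some CCC forcing makes true is already true. In \cite{ffz} a real is written on a row of $\omega$ Suslin trees, by adding branches to some of them and specializing the others. We keep this device. The difficulty is to recognize the legitimate rows. In \cite{ffz} they are tied to ordinals below $\omega_3$ through stationary subsets of $\omega_2$, and this is the source of the bound $\aleph_3$. Our proof rests on two ideas.

The first idea is to let the rows be \emph{the branches of one tree $K$ with countable levels}. Such a tree has size $\aleph_1$, so it can be coded by a single real, which is then made definable. Yet it can have any number $\kappa$ of branches. A row is legitimate just when it is a branch of $K$, and forging a row means adding a new branch. The tree is constructed in Sections~\ref{sK}--\ref{sI} by a combination of Stewart's forcing for a Kurepa tree and Jech's forcing for a Suslin tree; see \cite{trees} for both. Generic trees with prescribed branches were used for coding at uncountable cardinals by L\"ucke \cite{luc}.

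The second idea concerns the passage to $\MA$. All the rows now lie in one object of size $\aleph_1$, so a small CCC forcing may damage all of them at once, or add a branch to $K$. We show that any such forcing can be made non-CCC at the cost of finitely many rows. Hence it never has to be used. Alternatives of this kind, to force with a poset or to destroy it, go back at least to Avraham and Shelah \cite{avs}. The one we need is proved in Sections~\ref{sS}--\ref{sO}.

Sections~\ref{sT} and~\ref{sA} contain preliminaries. The iteration is defined in Section~\ref{sP} and studied in Sections~\ref{sM} and~\ref{sD}. The two theorems are derived in Sections~\ref{sF} and~\ref{sG}. General facts on forcing and definability are as in \cite{jech}. Reals are elements of $2^\omega$, and $\HC$ is the set of hereditarily countable sets.

\section{Trees}\label{sT}

An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. A \emph{branch} always means a branch meeting every level, and subtrees are closed downwards. A tree is \emph{special} if it carries a function into $\omega$ which is injective on chains. In every extension preserving $\omega_1$, a special $\omega_1$-tree has an uncountable antichain and has no branch.

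Let $\Sp(T)$ be the poset of finite partial functions from $T$ to $\omega$ which are injective on chains. It makes $T$ special, and its definition is absolute. We use two classical facts.

\begin{fact}\label{facts}
\begin{enumerate}
\item \textup{\cite{bmr}} If an $\omega_1$-tree $T$ has no branch, then $\Sp(T)$ is CCC. So is $\Sp(T)\times\Sp(T)$, which is the same poset for two disjoint copies of $T$.
\item Forcing with a Suslin tree adds no countable sequences of ordinals. A Suslin tree remains Suslin after any $\sigma$-closed forcing.
\end{enumerate}
\end{fact}

The next lemma is also well known; compare \cite{kt}.

\begin{lemma}\label{sub}
Let $K$ be an $\omega_1$-tree and let $Q$ be CCC. Suppose that $q\in Q$ forces that $\dot b$ is a branch of $K$ which is not in the ground model. Then:
\begin{enumerate}
\item there is a subtree $T\subseteq K$ of height $\omega_1$, without branches, such that $Q$ is not CCC in any $\omega_1$-preserving extension in which $T$ is special;
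\item $Q\times Q$ is not CCC.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ consist of all $t\in K$ such that some $q_t\le q$ forces $t\in\dot b$. Incomparable nodes $t$ have incompatible conditions $q_t$. So $T$ has no uncountable antichain, and an uncountable antichain of $T$ in an extension gives one in $Q$. Since $\dot b$ is new, every node of $T$ has two incomparable extensions in $T$. A branch of $T$ would therefore give an uncountable antichain. This proves (i).

For (ii), choose nodes $t_i\in T$, $i<\omega_1$, with incomparable extensions $t_i',t_i''\in T$, so that $t_j$ is higher than $t_i'$ and $t_i''$ whenever $i<j$. Then $t_j$ is incomparable with at least one of $t_i',t_i''$. Hence the pairs $\ang{q_{t_i'},q_{t_i''}}$ form an antichain.
\end{proof}

\begin{definition}
Let $0<\delta\le\omega_1$. A \emph{normal tree of height $\delta$} is a non-empty set $T\subseteq2^{<\delta}$, closed under initial segments and with countable levels, such that each node has extensions on all higher levels below $\delta$, and each node not on a last level has two immediate successors. As a forcing, $T$ is ordered so that longer nodes are stronger.

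A family of normal trees of height $\omega_1$ is \emph{independent} if every finite product of its members, with distinct indices, is CCC.
\end{definition}

A CCC normal tree of height $\omega_1$ has no branch, so it is Suslin. In a finite product from an independent family, the tuples of nodes of equal length form a dense subset which is a Suslin tree.

\begin{lemma}\label{top}
Let $\delta<\omega_1$ be a limit ordinal. Let $N$ be a countable transitive model of $\ZFC^-$ containing a family $\ang{T_j:j\in I}$ of normal trees of height $\delta$. There are countable sets $B_j\subseteq2^\delta$ such that:
\begin{enumerate}
\item each $T_j\cup B_j$ is a normal tree of height $\delta+1$;
\item if $F\subseteq I$ is finite and $x\in\prod_{j\in F}B_j$, then the tuples of proper initial segments of $x$ form an $N$-generic filter on $\prod_{j\in F}T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $N$-generic filter on the finite support product of $\omega$ copies of each $T_j$. Let $B_j$ consist of the $\omega$ generic branches of $T_j$. By density every node of $T_j$ lies on one of them, which gives (i). The projection of a generic filter to a subproduct is generic, which gives (ii).
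\end{proof}

The following is a form of Jensen's construction of a Suslin tree.

\begin{lemma}[in $\rL$]\label{Ltrees}
There is an independent sequence $\ang{R_n:n<\omega}$ such that the function $\ang{n,\alpha}\mapsto R_n\cap2^\alpha$ is $\Sigma_1$ over $\rL_{\omega_1}$ without parameters.
\end{lemma}

\begin{proof}
Define the trees by levels; the successor levels are determined by normality. At a limit $\delta$, take the least $\gamma$ such that $\rL_\gamma$ satisfies $\ZFC^-$, contains the sequence of trees built so far, and sees that $\delta$ is countable. Put on level $\delta$ the $<_{\rL}$-least family $\ang{B_n:n<\omega}$ given by Lemma~\ref{top} for $N=\rL_\gamma$. This recursion is $\Sigma_1$ over $\rL_{\omega_1}$.

Let $A$ be a maximal antichain in a finite product of the $R_n$. Take a countable $M\prec\rL_{\omega_2}$ containing $A$ and the sequence. Let $\rL_\beta$ be its collapse and $\delta=M\cap\omega_1$. Since $\delta$ is uncountable in $\rL_\beta$, we have $\beta<\gamma$ for the ordinal $\gamma$ used at $\delta$. So the part of $A$ below level $\delta$ is a maximal antichain of the truncated product and belongs to $\rL_\gamma$. Every tuple on level $\delta$ extends one of its members. Thus this countable part is all of $A$.
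\end{proof}

\section{Almost disjoint coding}\label{sA}

Identify subsets of $2^{<\omega}$ with reals in a recursive way. For reals $u,w$ define a real $D(u,w)$ by
\[
D(u,w)(k)=1\iff\text{infinitely many initial segments of }0^k{}^\frown1^\frown w\text{ belong to }u.
\]
The map $D$ is arithmetical. Distinct pairs $\ang{k,w}$ give almost disjoint sets of initial segments. So the almost disjoint coding theorem \cite{js,ms} takes the following form.

\begin{lemma}\label{ad}
Let $Y\subseteq2^\omega$ and $v:Y\to2^\omega$. There is a $\sigma$-centered forcing of size at most $|Y|+\aleph_0$ which adds a real $u$ with $D(u,w)=v(w)$ for all $w\in Y$. If $\MA$ holds and $|Y|<\cc$, then such a real $u$ exists. \qed
\end{lemma}

Let $y\mapsto\lfloor y\rfloor$ be the usual decoding of a wellfounded tree on $\omega$ as a hereditarily countable set, with value $\varnothing$ on all other reals. It maps $2^\omega$ onto $\HC$, it is absolute, and its graph is $\Sigma_1$ over $\HC$. Given a sequence $\vec d=\ang{d_\alpha:\alpha<\omega_1}$ of distinct reals, put
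\[
u[\alpha]=\lfloor D(u,d_\alpha)\rfloor .
\]
By Lemma~\ref{ad}, any function from $\omega_1$ to $\HC$ can be given the form $\alpha\mapsto u[\alpha]$ by a $\sigma$-centered forcing of size $\aleph_1$. Under $\MA+\neg\mathrm{CH}$ it already has this form.

\section{A Kurepa tree of Suslin trees}\label{sK}

\textbf{The following setting is fixed until the end of Section~\ref{sD}.} The ground model $V$ satisfies CH. The cardinal $\kappa\ge\aleph_2$ is regular and $\kappa^{<\kappa}=\kappa$. In $V$ we are given an independent sequence $\vec R=\ang{R_n:n<\omega}$ and a sequence $\vec d$ of $\omega_1$ distinct reals.

For $\alpha<\omega_1$, an \emph{$\alpha$-stump} is a sequence $s=\ang{s_n:n<\omega}$ of normal trees of height $\alpha+1$. If $\beta\le\alpha$, let $s\res\beta=\ang{s_n\cap2^{\le\beta}:n<\omega}$. A normal tree of countable limit height can always be given a top level, by choosing a branch through each node. Hence every stump is a restriction of stumps of all greater countable heights.

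\begin{definition}
A condition in $\dK$ is a family $p=\ang{p^\xi:\xi\in I_p}$, where $I_p\subseteq\kappa$ is countable and non-empty, and all $p^\xi$ are $\alpha_p$-stumps for one ordinal $\alpha_p<\omega_1$. Put $q\le p$ if $I_q\supseteq I_p$, $\alpha_q\ge\alpha_p$, and
\begin{enumerate}[label=(\alph*)]
\item $q^\xi\res\alpha_p=p^\xi$ for all $\xi\in I_p$;
\item $q^\xi\res\alpha_p\in\ran p$ for all $\xi\in I_q$.
\end{enumerate}
\end{definition}

Thus a new coordinate must begin as a copy of an old one. The relation $\le$ is transitive. For any $\xi<\kappa$ and $\alpha<\omega_1$, the conditions $p$ with $\xi\in I_p$ and $\alpha_p\ge\alpha$ are dense.

\begin{lemma}\label{Kprop}
The forcing $\dK$ has size $\kappa$, is $\sigma$-closed, and satisfies the $\aleph_2$-chain condition. Hence it preserves cofinalities and the equality $\kappa^{<\kappa}=\kappa$.
\end{lemma}

\begin{proof}
Given a decreasing $\omega$-sequence, take the union on each coordinate. If the heights are not eventually constant, add a top level to each tree. The result is a lower bound: (b) holds because each coordinate occurs in all sufficiently late terms.

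Given $\aleph_2$ conditions, CH and the $\Delta$-system lemma give two of them, $p$ and $q$, with $\alpha_p=\alpha_q$ and $\ran p=\ran q$, which agree on $I_p\cap I_q$. Then $p\cup q$ extends both. The last claim follows by counting names.
\end{proof}

\begin{definition}
Let $G\subseteq\dK$ be generic over $V$. For $\xi<\kappa$ and $n<\omega$ put
\[
S^\xi_n=\bigcup\{p^\xi_n:p\in G,\ \xi\in I_p\},\qquad
b^\xi(\alpha)=\ang{S^\xi_n\cap2^{\le\alpha}:n<\omega}.
\]
Let $K_\alpha=\{b^\xi(\alpha):\xi<\kappa\}$, and let $K=\bigcup_{\alpha<\omega_1}K_\alpha$ be ordered by restriction. The branches $b^\xi$ of $K$ are called \emph{principal}.
\end{definition}

Each $S^\xi_n$ is a normal tree of height $\omega_1$. If $p\in G$ and $\alpha\le\alpha_p$, then $K_\alpha=\{p^\xi\res\alpha:\xi\in I_p\}$ by (b). So $K$ is an $\omega_1$-tree.

\section{Independence of the rows}\label{sI}

Put $S^*_n=R_n$ and $J=(\kappa\cup\{*\})\times\omega$. The set $\{\xi\}\times\omega$, or the corresponding sequence of trees, is \emph{row $\xi$}. For $j=\ang{\xi,n}\in J$ write $S_j=S^\xi_n$. For finite $F\subseteq J$ let $S_F=\prod_{j\in F}S_j$. In particular $S_\varnothing$ is the trivial forcing.

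\begin{lemma}\label{indep}
Let $F\subseteq\kappa\times\omega$ be finite. In $V[G]$, the forcing $S_F$ is CCC and forces that every branch of $K$ is principal.
\end{lemma}

\begin{proof}
Represent $\dK*\dot S_F$ by its dense set of pairs $\ang{p,y}$, where $y\in\prod_{\ang{\xi,n}\in F}p^\xi_n$. Both claims use the following construction.

Let $p_0\in\dK$, and let $M\prec H(\theta)$ be countable, with $\theta$ large, containing $\dK$, $F$, $p_0$ and the names under discussion. Let $\pi:M\to\bar M$ be the transitive collapse and $\delta=M\cap\omega_1$. The map $\pi$ fixes the stumps in $M$ and their nodes. Choose an $M$-generic filter $g\subseteq\dK\cap M$ containing $p_0$, and put $N=\bar M[\pi''g]$. For $\xi\in M\cap\kappa$, the set
\[
T^\xi_n=\bigcup\{p^\xi_n:p\in g,\ \xi\in I_p\}
\]
is a normal tree of height $\delta$. It is the value in $N$ of $\pi(\dot S^\xi_n)$. Apply Lemma~\ref{top} in $V$ to $N$ and these trees, getting sets $B^\xi_n$. Define $q\in\dK$ by
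\[
I_q=M\cap\kappa,\qquad\alpha_q=\delta,\qquad q^\xi_n=T^\xi_n\cup B^\xi_n .
\]
Then $q$ is below every member of $g$. Put $B_F=\prod_{\ang{\xi,n}\in F}B^\xi_n$. The condition $q$ forces that $B_F$ is the set of tuples on level $\delta$ of $S_F$.

\textbf{Antichains.} Suppose that $p_0$ forces $\dot A$ to be a maximal antichain of $S_F$. The value $A'$ of $\pi(\dot A)$ in $N$ is a maximal antichain of $\prod_{\ang{\xi,n}\in F}T^\xi_n$. By elementarity, each member of $A'$ is forced into $\dot A$ by a condition in $g$. By Lemma~\ref{top}(ii), each tuple in $B_F$ extends a member of $A'$. Every condition in $S_F$ is compatible with a tuple on level $\delta$, and has an extension which extends that tuple. So $q$ forces that $A'$ is predense, and hence that $\dot A=A'$ is countable.

\textbf{Branches.} Suppose that $\ang{p_0,y_0}$ forces $\dot b$ to be a non-principal branch of $K$. Pick $x\in B_F$ extending $y_0$. The filter $g$ and the initial segments of $x$ determine an $M$-generic filter on $\dK*\dot S_F$. It contains $\ang{p_0,y_0}$, and $\ang{q,x}$ is below all its members. By genericity, for every $\xi\in M\cap\kappa$ some member of this filter forces $\dot b(\alpha)\ne b^\xi(\alpha)$ for some $\alpha<\delta$. Hence $\ang{q,x}$ forces $\dot b(\delta)\ne q^\xi$ for every $\xi\in I_q$. But $q$ forces $K_\delta=\ran q$, a contradiction.
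\end{proof}

The proof used nothing about $V$ and $\kappa$ beyond $\ZFC$ and $\kappa\ge1$.

\begin{corollary}\label{indep2}
The conclusion of Lemma~\ref{indep} holds for every finite $F\subseteq J$.
\end{corollary}

\begin{proof}
Write $S_F=R\times S_{F'}$, where $R$ is a finite product of the trees $R_n$ and $F'\subseteq\kappa\times\omega$. By Fact~\ref{facts}(ii), $R$ is CCC in $V[G]$. Let $r$ be $R$-generic over $V[G]$. Then $V[r]$ has the same countable sequences of ordinals as $V$, so it has the same poset $\dK$. By the product lemma, $G$ is generic over $V[r]$. Apply Lemma~\ref{indep} with $V[r]$ as the ground model.
\end{proof}

\section{Safe forcing notions}\label{sS}

In this section and the next two, $W$ is a CCC generic extension of $V[G]$.

\begin{definition}[key definition]
A set $X\subseteq J$ is \emph{intact} in $W$ if, for every finite $F\subseteq X$, the forcing $S_F$ is CCC in $W$ and forces that all branches of $K$ are principal.

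A poset $Q\in W$ is \emph{$X$-safe} if, for every finite $F\subseteq X$, the product $Q\times S_F$ is CCC and forces that all branches of $K$ are principal.
\end{definition}

By Corollary~\ref{indep2}, $J$ is intact in $V[G]$. The case $F=\varnothing$ shows that if any set is intact in $W$, then $K$ has only principal branches in $W$. An $X$-safe poset is CCC and forces that $X$ is intact.

\begin{lemma}\label{safe}
Let $X$ be intact in $W$.
\begin{enumerate}
\item If $F\subseteq X$ is finite and $x\in S_F$, then the part of $S_F$ below $x$ is $(X\setminus F)$-safe.
\item Every $\sigma$-centered poset is $X$-safe.
\item If $j\in X$, then $\Sp(S_j)$ is $(X\setminus\{j\})$-safe.
\item If $T\in W$ is a subtree of $K$ of height $\omega_1$ without branches, then $\Sp(T)$ is $X$-safe.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is immediate from the definition. For the other claims let $Q$ be the poset in question. Let $F$ be a finite subset of $X$, with $j\notin F$ in case (iii), and let $s$ be $S_F$-generic over $W$. It suffices to show that $Q\times Q$ is CCC in $W[s]$. Indeed, then $Q\times S_F$ is CCC in $W$. Moreover, by Lemma~\ref{sub}(ii), $Q$ adds no branch to $K$ over $W[s]$, where all branches are principal.

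In case (ii), $Q$ remains $\sigma$-centered in $W[s]$. In case (iii), $S_j$ is CCC in $W[s]$, because $S_F\times S_j$ is CCC in $W$; so $S_j$ has no branch in $W[s]$. In case (iv), a branch of $T$ in $W[s]$ would be a branch of $K$. It would be principal and so belong to $W$, where $T$ has no branch. In the last two cases Fact~\ref{facts}(i) now applies.
\end{proof}

\section{Limit steps}

\begin{lemma}\label{limit}
Let $\ang{P_\alpha:\alpha\le\lambda}$ be a finite support iteration of CCC posets in $W$, where $\lambda$ is a limit ordinal. For $\alpha<\lambda$ let $\dot X_\alpha$ be a $P_\alpha$-name for a set which is intact in the $P_\alpha$-extension. Then $P_\lambda$ forces that $\bigcap_{\alpha<\lambda}\dot X_\alpha$ is intact.
\end{lemma}

\begin{proof}
Suppose that $p\in P_\lambda$ forces that a finite set $F$ is included in the intersection. Fix $\lambda_0<\lambda$ with $p\in P_{\lambda_0}$. We consider only conditions below $p$ and indices $\alpha\ge\lambda_0$. For each such $\alpha<\lambda$, the product $P_\alpha\times S_F$ is CCC and forces that all branches of $K$ are principal. We must prove the same for $\alpha=\lambda$.

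Let $s$ be $S_F$-generic over $W$, and work in $W[s]$. There each $P_\alpha$, $\alpha<\lambda$, is CCC. Among $\aleph_1$ conditions in $P_\lambda$, uncountably many have supports forming a $\Delta$-system, with root included in some $\alpha<\lambda$. Two of them have compatible restrictions to $\alpha$, and these two are compatible. Thus $P_\lambda$ is CCC in $W[s]$, and $P_\lambda\times S_F$ is CCC in $W$.

Now let $\dot b\in W[s]$ be a $P_\lambda$-name for a branch of $K$, and let $H$ be generic over $W[s]$. It suffices to find $\alpha<\lambda$ such that
\begin{equation}\label{dec}
\text{for unboundedly many $\gamma<\omega_1$, a condition in $H\cap P_\alpha$ decides $\dot b(\gamma)$.}
\end{equation}
For then the branch belongs to $W[s][H\cap P_\alpha]$, and so it is principal.

For each $\gamma<\omega_1$ choose $p_\gamma\in H$ deciding $\dot b(\gamma)$. If $\cf\lambda\ne\omega_1$, then uncountably many $p_\gamma$ lie in one $P_\alpha$, and \eqref{dec} follows.

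Suppose that $\cf\lambda=\omega_1$, and let $\ang{\lambda_\gamma:\gamma<\omega_1}\in W$ be increasing, continuous and cofinal in $\lambda$. In $W[s]$ choose a countable maximal antichain $A_\beta$ deciding $\dot b(\beta)$, for each $\beta<\omega_1$. There is a club of limit ordinals $\gamma$ such that $A_\beta\subseteq P_{\lambda_\gamma}$ for all $\beta<\gamma$. Fix such $\gamma$ and $\beta$. The condition $p_\gamma$ decides $\dot b(\beta)$, and $p_\gamma\res\lambda_\gamma$ is compatible with the same members of $A_\beta$ as $p_\gamma$ is. Hence $p_\gamma\res\lambda_\gamma$ decides $\dot b(\beta)$ too.

Supports are finite, so $p_\gamma\res\lambda_\gamma\in H\cap P_{\lambda_{h(\gamma)}}$ for some $h(\gamma)<\gamma$. By Fodor's lemma in $W[s][H]$, the function $h$ has a constant value $\eta$ on a stationary set. Then $\alpha=\lambda_\eta$ satisfies \eqref{dec}.
\end{proof}

\section{Operations on the rows}\label{sO}

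\begin{definition}
A real $r$ is \emph{written} on row $\xi$ if, for every $n$, the tree $S^\xi_{2n+r(n)}$ has a branch and the tree $S^\xi_{2n+1-r(n)}$ is special. Row $\xi$ is \emph{spoiled} if all its trees have branches.
\end{definition}

Both properties persist to extensions preserving $\omega_1$. A special tree has no branch. So at most one real is written on a row, and nothing is written on a spoiled row.

\begin{lemma}\label{write}
Let $U\times\omega$ be intact in $W$, let $\xi\in U$, and let $r\in W$ be a real. There is a CCC forcing of size $\aleph_1$ which writes $r$ on row $\xi$ and leaves $(U\setminus\{\xi\})\times\omega$ intact. There is also one which spoils row $\xi$ and leaves the same set intact.
\end{lemma}

\begin{proof}
Iterate $\omega$ times with finite support. At step $m$ force with $S^\xi_m$ or with $\Sp(S^\xi_m)$, as required, and remove $\ang{\xi,m}$ from the intact set. Apply Lemma~\ref{safe}(i),(iii) at each step and Lemma~\ref{limit} at the end.
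\end{proof}

Here and below, the size of an iteration means the size of a suitable dense subset. The next lemma is what reconciles the coding with Martin's axiom.

\begin{lemma}\label{alt}
Let $U\subseteq\kappa$, let $X=U\times\omega$ be intact in $W$, and let $Q\in W$ be CCC. Then one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $Q$ is $X$-safe.
\item There are a finite set $U'\subseteq U$ and a CCC forcing of size at most $\aleph_1$ which forces that $Q$ is not CCC, that the rows in $U'$ are spoiled, and that $(U\setminus U')\times\omega$ is intact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a finite set $F\subseteq X$ witness that (A) fails, and let $U'$ be the set of rows which meet $F$.

\textbf{Case 1:} some $x\in S_F$ forces that $Q$ is not CCC. Force with $S_F$ below $x$. By Lemma~\ref{safe}(i), the set $X\setminus F$ stays intact.

\textbf{Case 2:} otherwise. Then $Q\times S_F$ is CCC. By the choice of $F$, some condition $\ang{q,x}$ forces that $K$ has a non-principal branch. Force with $S_F$ below $x$, getting $W[s]$. In $W[s]$ the poset $Q$ is CCC and $X\setminus F$ is intact. In particular all branches of $K$ in $W[s]$ are principal, so $q$ forces over $W[s]$ that $K$ has a new branch. Take $T\subseteq K$ from Lemma~\ref{sub}(i) and force with $\Sp(T)$. Now $Q$ is not CCC, and $X\setminus F$ is still intact by Lemma~\ref{safe}(iv).

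In both cases the trees $S_j$, $j\in F$, have received branches. Finish by forcing with the remaining trees of the rows in $U'$, one at a time with finite support. Lemmas~\ref{safe}(i) and~\ref{limit} show that $(U\setminus U')\times\omega$ is intact at the end.
\end{proof}

\section{The iteration}\label{sP}

\textbf{Preliminary step.} Over $V[G]$, use the $\sigma$-centered forcing of Section~\ref{sA} to add a real $a$ with
\[
a[\alpha]=K_\alpha\quad\text{for all }\alpha<\omega_1 .
\]
By Lemma~\ref{safe}(ii), $J$ stays intact. Then write $a$ on row $*$ by Lemma~\ref{write}. Call the resulting model $W_0$. In $W_0$ the set $\kappa\times\omega$ is intact and $\kappa^{<\kappa}=\kappa$.

\textbf{Bookkeeping.} Over $W_0$ we define a finite support CCC iteration $\ang{\dP_\alpha:\alpha\le\kappa}$ with iterands of size less than $\kappa$. Let $W_\alpha$ be the $\dP_\alpha$-extension. Every bounded subset of $\kappa$ in $W_\kappa$ belongs to some $W_\alpha$ with $\alpha<\kappa$, and there are only $\kappa$ nice names for such sets.

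So the usual bookkeeping \cite{st} provides, at each stage $\alpha<\kappa$, a real $x_\alpha\in W_\alpha$ and a partial order $Q_\alpha\in W_\alpha$ on an ordinal below $\kappa$, with the following property. Every real of $W_\kappa$, and every such partial order in $W_\kappa$, occurs at cofinally many stages. The sequence $\ang{x_\beta:\beta\le\alpha}$ belongs to $W_\alpha$.

Fix a recursive injection $\ang{e,x,y,z}\mapsto(e;x,y,z)$ from $\omega\times(2^\omega)^3$ to $2^\omega$. Let $\varphi_e(x,y,z)$, $e\ge1$, list all parameter-free $\Pi^1_2$ formulas in three real variables.

\begin{definition}\label{acc}
A stage $\alpha$ is \emph{accepted} if one of the following holds in $W_\alpha$.
\begin{enumerate}[label=(\alph*)]
\item $x_\alpha=(0;x,y,y)$, and for some $\beta<\alpha$ we have $x=x_\beta$ and $y\notin\{x_\gamma:\gamma\le\beta\}$.
\item $x_\alpha=(e;x,y,z)$, where $e\ge1$ and $\varphi_e(x,y,z)$ holds, and no accepted stage $\beta<\alpha$ has $x_\beta$ of the form $(e;x,y',z')$.
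\end{enumerate}
\end{definition}

\textbf{The stages.} Along with the iteration we define the sets $U_\alpha\in W_\alpha$ of \emph{unused} rows. Put $U_0=\kappa$, and take intersections at limits. The inductive hypothesis is that $U_\alpha\times\omega$ is intact in $W_\alpha$. Stage $\alpha$ consists of two moves.
\begin{enumerate}[label=\arabic*.]
\item If $Q_\alpha$ is not CCC in $W_\alpha$, do nothing. If it is $(U_\alpha\times\omega)$-safe, force with it. Otherwise use the forcing of Lemma~\ref{alt}(B), and declare the rows in $U'$ used.
\item Let $\xi$ be the least row still unused. If $\alpha$ is accepted, write $x_\alpha$ on row $\xi$. If not, spoil row $\xi$. In both cases apply Lemma~\ref{write}, and declare $\xi$ used.
\end{enumerate}
Each stage uses finitely many rows, so an unused row always exists. The inductive hypothesis is preserved at successor stages by Lemmas~\ref{write} and~\ref{alt}, and at limit stages, including $\kappa$, by Lemma~\ref{limit}.

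\section{The final model}\label{sM}

The passage from $V$ to $W_\kappa$ is a $\sigma$-closed $\aleph_2$-c.c.\ forcing followed by a CCC forcing. So it is $\aleph_2$-c.c.\ and preserves cofinalities. Its size is $\kappa$.

\begin{lemma}\label{MA}
In $W_\kappa$, $\MA$ holds and $\cc=\kappa$.
\end{lemma}

\begin{proof}
Counting names gives $\cc\le\kappa$. It remains to prove $\MA$ for fewer than $\kappa$ dense sets, which also gives $\cc\ge\kappa$. As usual, it suffices to consider a CCC partial order $Q\in W_\kappa$ on an ordinal below $\kappa$.

Let $\mathcal D$ be a family of fewer than $\kappa$ dense subsets of $Q$. Choose $\alpha$ with $Q_\alpha=Q$ and $\mathcal D\in W_\alpha$. An uncountable antichain of $Q$ in an intermediate model would remain one in $W_\kappa$. So $Q$ is CCC in $W_\alpha$, and alternative (B) was not used at stage $\alpha$. Hence we forced with $Q$ at this stage, and the generic filter meets every set in $\mathcal D$.
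\end{proof}

Put $C=\{x_\alpha:\alpha\text{ is accepted}\}$.

\begin{lemma}\label{rows}
In $W_\kappa$, every branch of $K$ is principal, and $C$ is exactly the set of reals written on the rows $\xi<\kappa$.
\end{lemma}

\begin{proof}
The first claim holds because $U_\kappa\times\omega$ is intact. By induction, row $\alpha$ has been used by the end of stage $\alpha$. So every row $\xi<\kappa$ is either spoiled or carries a real from $C$, and in the latter case it carries no other real. Conversely, each real in $C$ has been written on a row.
\end{proof}

\section{Definability of the set of written reals}\label{sD}

\textbf{This section takes place in $W_\kappa$.}

\begin{definition}
A \emph{certificate} for a real $r$ consists of a real $p$ and a function $w:\omega_1\to\HC$, with values
\[
w(\alpha)=\ang{s^\alpha,\ \ang{t^\alpha_n}_{n<\omega},\ \ang{u^\alpha_n}_{n<\omega},\ \ang{f^\alpha_n}_{n<\omega}},
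\]
such that for all $\alpha\le\beta<\omega_1$ and $n<\omega$:
\begin{enumerate}[label=(C\arabic*)]
\item $t^\alpha_n\in R_{2n+p(n)}\cap2^\alpha$ and $t^\alpha_n\subseteq t^\beta_n$;
\item $s^\alpha$ is an $\alpha$-stump, $s^\alpha\in p[\alpha]$, and $s^\beta\res\alpha=s^\alpha$;
\item $u^\alpha_n\in s^\alpha_{2n+r(n)}\cap2^\alpha$ and $u^\alpha_n\subseteq u^\beta_n$;
\item $f^\alpha_n:s^\alpha_{2n+1-r(n)}\to\omega$ is injective on chains, and $f^\alpha_n\subseteq f^\beta_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cert}
A real belongs to $C$ if and only if it has a certificate.
\end{lemma}

\begin{proof}
Let $r\in C$ be written on row $\xi<\kappa$. Put $p=a$ and $s^\alpha=b^\xi(\alpha)$. Obtain $t^\alpha_n$, $u^\alpha_n$ and $f^\alpha_n$ by restricting the branches and the specializing functions on rows $*$ and $\xi$.

Conversely, let $p,w$ be a certificate for $r$. By (C1), every tree $R_{2n+p(n)}$ has a branch. Since $a$ is written on row $*$, this implies $p=a$. So $p[\alpha]=K_\alpha$ for all $\alpha$, and by (C2) the stumps $s^\alpha$ form a branch of $K$. By Lemma~\ref{rows} it is $b^\xi$ for some $\xi<\kappa$. By (C3) and (C4), $r$ is written on row $\xi$. Hence $r\in C$, again by Lemma~\ref{rows}.
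\end{proof}

\begin{corollary}\label{def}
\begin{enumerate}
\item The set $C$ is $\Sigma_1$ over $H(\omega_2)$ with the parameters $\vec R,\vec d$.
\item Suppose that $V=\rL$, that $\vec R$ is given by Lemma~\ref{Ltrees}, and that $\vec d$ lists the constructible reals in the order $<_{\rL}$. Then $C$ is lightface $\Sigma^1_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim (i) is immediate from Lemma~\ref{cert}.

For (ii), note that $\omega_1=\omega_1^{\rL}$. Hence $\alpha\mapsto d_\alpha$ and $\ang{n,\alpha}\mapsto R_n\cap2^\alpha$ are total functions on $\omega_1$ and $\omega\times\omega_1$, with graphs $\Sigma_1$ over $\HC$ without parameters. The function $\ang{z,\alpha}\mapsto z[\alpha]$ is then total with a $\Sigma_1$ graph as well. By $\MA+\neg\mathrm{CH}$, every $w:\omega_1\to\HC$ has the form $\alpha\mapsto z[\alpha]$. So $r\in C$ if and only if
\[
\exists p,z\in2^\omega\ \ \forall\alpha\le\beta<\omega_1\ \ \bigl(z[\alpha]\text{ and }z[\beta]\text{ have the required form and satisfy (C1)--(C4)}\bigr).
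\]
The condition in parentheses is $\Delta_0$ in $p,r,\alpha,\beta$ and the values of the functions just listed. Quantifying these values universally makes it $\Pi_1$ over $\HC$. Thus $C$ is $\Sigma_2$ over $\HC$ without parameters, that is, $\Sigma^1_3$.
\end{proof}

For reals $x,y$, put $x\prec y$ if $x$ first occurs in $\ang{x_\alpha:\alpha<\kappa}$ earlier than $y$ does. This is a wellordering of the reals of type $\kappa$. Every real occurs cofinally often, so Definition~\ref{acc}(a) gives
\begin{equation}\label{wo}
x\prec y\iff(0;x,y,y)\in C .
\end{equation}

\section{The final argument}\label{sF}

\begin{proof}[Proof of Theorem~\ref{T1}]
Carry out the construction over $V=\rL$, with $\vec R$ and $\vec d$ as in Corollary~\ref{def}(ii). The assumptions of Section~\ref{sK} hold by GCH. We show that $W_\kappa$ is the required model.

Claim (i) is Lemma~\ref{MA}. By \eqref{wo} and Corollary~\ref{def}(ii), the relation $\prec$ is $\Sigma^1_3$. Its complement is defined by $x=y\lor y\prec x$, so $\prec$ is $\Delta^1_3$. This proves (ii).

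For (iii) it suffices to treat lightface sets, since a real parameter can be absorbed into the first coordinate. For $n=2$ the claim is the Novikov--Kondo theorem.

\textbf{Case $n=3$.} Let $B=\{\ang{x,y}:\exists z\,\varphi_e(x,y,z)\}$, and put
\[
B^*=\{\ang{x,y}:\exists z\ (e;x,y,z)\in C\}.
\]
This is a $\Sigma^1_3$ set. By Shoenfield's theorem, $\varphi_e$ is absolute between $W_\alpha$ and $W_\kappa$, so $B^*\subseteq B$. By Definition~\ref{acc}(b), for each $x$ at most one real of the form $(e;x,y,z)$ lies in $C$. Finally, suppose that $\varphi_e(x,y,z)$ holds. Then $(e;x,y,z)=x_\alpha$ for some $\alpha$, and either $\alpha$ is accepted or an earlier stage with the same $e$ and $x$ is. Thus $B^*$ uniformizes $B$.

\textbf{Case $n\ge4$.} Let $y\oplus z$ be the usual recursive pairing of reals. Write $B=\{\ang{x,y}:\exists z\,\psi(x,y\oplus z)\}$, where $\psi$ is $\Pi^1_{n-1}$. Then $B$ is uniformized by the set of pairs $\ang{x,y}$ satisfying
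\[
\exists z\,\bigl(\psi(x,y\oplus z)\land\forall w\,(w\prec y\oplus z\rightarrow\neg\psi(x,w))\bigr).
\]
Write $\neg\psi(x,w)$ as $\exists v\,\chi(x,w,v)$, where $\chi$ is $\Pi^1_{n-2}$. Proper initial segments of $\prec$ have size less than $\cc$. By Lemma~\ref{ad}, the second conjunct is therefore equivalent to
\[
\exists u\,\forall w\,\bigl(w\prec y\oplus z\rightarrow\chi(x,w,D(u,w))\bigr).
\]
The implication is a disjunction of a $\Pi^1_3$ formula and a $\Pi^1_{n-2}$ formula. As $n\ge4$, it is $\Pi^1_{n-1}$. So the uniformizing set is $\Sigma^1_n$.
\end{proof}

\section{Arbitrary ground models}\label{sG}

To prove Theorem~\ref{T2} we have to make the parameters $\vec R,\vec d$ definable without the help of $\rL$. We code them into the continuum function of the ground model, and use the next lemma to read this function in the extension. The argument is the one used by Baumgartner \cite{bau} for almost disjoint families.

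For a regular cardinal $\mu$, let $E(\mu)$ say that there are $\mu^{++}$ functions from $\mu$ to $\mu$, any two of which differ at all sufficiently large arguments.

\begin{lemma}\label{ed}
Let $\mu\ge\aleph_2$ be regular, with $2^{<\mu}=\mu$. Then $E(\mu)$ holds in an $\aleph_2$-c.c.\ generic extension if and only if $2^\mu\ge\mu^{++}$ in the ground model.
\end{lemma}

\begin{proof}
The extension preserves all cardinals from $\aleph_2$ on. Enumerate the bounded subsets of $\mu$ in type $\mu$. For $Y\subseteq\mu$, let $f_Y(\nu)$ be the index of $Y\cap\nu$. If $2^\mu\ge\mu^{++}$, these functions witness $E(\mu)$.

Now let $2^\mu=\mu^+$, and suppose that a condition $p$ forces that $\ang{\dot f_i:i<\mu^{++}}$ witnesses $E(\mu)$. By the chain condition, for $i<j$ there is $\nu_{ij}<\mu$ such that $p$ forces $\dot f_i(\nu)\ne\dot f_j(\nu)$ for all $\nu\ge\nu_{ij}$. The Erd\H os--Rado theorem $(2^\mu)^+\to(\mu^+)^2_\mu$ gives a set $I$ of size $\mu^+$ on whose pairs $\nu_{ij}$ has a constant value $\nu$. Then $p$ forces that $i\mapsto\dot f_i(\nu)$ injects $I$ into $\mu$, which is impossible.
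\end{proof}

\begin{lemma}\label{s21}
Assume $\MA$ and $\cc>\aleph_{\omega_1}$. Every relation on the reals which is definable over $H(\aleph_{\omega_1})$ without parameters is lightface $\Delta^2_1$.
\end{lemma}

\begin{proof}
Call a binary relation $\varepsilon$ on $2^\omega$ \emph{full} if:
\begin{enumerate}[label=(\alph*)]
\item $\ang{2^\omega,\varepsilon}$ is a wellfounded model of $\ZFC^-+{}$``$\aleph_{\omega_1}$ exists'';
\item for all reals $m,u$, some real has as its $\varepsilon$-elements exactly those $w\mathrel\varepsilon m$ for which $D(u,w)(0)=1$.
\end{enumerate}
Given a satisfaction predicate for $\varepsilon$ as a second set variable, fullness is expressed with quantifiers over reals only. Under $\MA$ the cardinal $\cc$ is regular and $|H(\cc)|=\cc$. So a copy of $\ang{H(\cc),\in}$ is full.

Let $M$ be the transitive collapse of any full relation. By (b) and Lemma~\ref{ad}, if $Y\in M$ has true cardinality less than $\cc$, then all subsets of $Y$ belong to $M$. By induction on $\alpha\le\omega_1$ it follows that $\aleph_\alpha^M=\aleph_\alpha$. Hence $M$ computes $H(\aleph_{\omega_1})$ correctly.

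Thus a formula holds of given reals in $H(\aleph_{\omega_1})$ if and only if some full relation satisfies its relativization at the elements representing these reals. This is a $\Sigma^2_1$ statement, and the same applies to the negation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
First force with the version of $\dK$ which has a single coordinate. It is $\sigma$-closed and has size $\aleph_1$, so it preserves GCH and cofinalities. By Lemma~\ref{indep} it adds an independent sequence $\vec R$. Choose $\vec d$, and choose $A\subseteq\omega_1$ coding, via G\"odel pairing, the membership relation on the transitive closure of $\{\ang{\vec R,\vec d}\}$.

If $\kappa>\aleph_{\omega_1}$, put $\mu_\alpha=\aleph_{\omega\cdot\alpha+3}$ for $\alpha<\omega_1$. Force with the Easton product \cite{eas} which adds $\mu_\alpha^{++}$ subsets to $\mu_\alpha$ for each $\alpha\in A$. It has size at most $\aleph_{\omega_1+1}\le\kappa$, preserves cofinalities, and adds no $\omega_1$-sequences of ordinals. In the extension, $2^{\mu_\alpha}=\mu_\alpha^{++}$ for $\alpha\in A$, and GCH holds at all other infinite cardinals. The sequence $\vec R$ is still independent. If $\kappa<\aleph_{\omega_1}$, omit this step.

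The resulting model $V$ satisfies the assumptions of Section~\ref{sK}. Form $W_\kappa$ over it. The whole forcing has size $\kappa$ and preserves cofinalities. By Lemma~\ref{MA}, $\MA$ and $\cc=\kappa$ hold in $W_\kappa$. Claim (i) follows from \eqref{wo} and Corollary~\ref{def}(i).

Finally, let $\kappa>\aleph_{\omega_1}$. Since $W_\kappa$ is an $\aleph_2$-c.c.\ extension of $V$, Lemma~\ref{ed} shows that in $W_\kappa$
\[
A=\{\alpha<\omega_1:E(\mu_\alpha)\}.
\]
So $A$ is definable over $H(\aleph_{\omega_1})$ without parameters. The same is then true of $\vec R$ and $\vec d$, of $C$ by Corollary~\ref{def}(i), and of $\prec$ by \eqref{wo}. By Lemma~\ref{s21}, $\prec$ is lightface $\Delta^2_1$, which proves (ii).
\end{proof}

\end{document}
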